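\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\def\ni{\noindent}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\half{\tfrac{1}{2}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\re{\mathrm{Re}\,}
\def\la{\langle}
\def\ra{\rangle}
\def\done{\hfill$\Box$\medskip}
\newcommand{\statement}[2]{\medskip\ni{\bf #1.} {\em #2}\medskip}

\title{\bf On Non-Linear Quantum Mechanics,\\ Dynamical Bitensors,\\
and Singularity-Free Solutions of Einstein's Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Wick coupled his non-linear quantum mechanics to General Relativity by means of space-time
wavefunctions and a bitensor built from geodesics. He suggested that such matter might violate
the Strong Energy Condition and prevent singularities. Here I keep his Lagrangian and make the
bitensor a dynamical field. The theory can then be formulated on every space-time, and its
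energy-momentum tensor is explicit, conserved, and zero where the wavefunction is. The last
property fails for the geodesic bitensor, and for any other covariant rule based on the metric alone.
For every $N\geq 3$ I construct normalized $N$-body solutions of the fully coupled equations,
with no mass term. They are globally hyperbolic, contain closed trapped surfaces, violate even the Null
Energy Condition, and are geodesically complete with bounded curvature.

\section{Introduction}

Can a nonlinear quantum theory supply the right side of Einstein's equation,
\be
G_{\mu\nu} = T_{\mu\nu}\,? \label{einstein}
\ee
Wick's non-linear quantum mechanics (NLQM, \cite{wick1}) charges an energy price for dispersion of
the total momentum, with the aim of blocking macroscopic superpositions (``cats''). In \cite{wick}
he carried this term over to curved space-time. He called a theory ``compatible'' with General
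Relativity if it is generally covariant and has a conserved energy-momentum tensor, and he
argued that NLQM passes both tests. His construction uses a wavefunction of $N$ events and a
bitensor $h^{\mu\nu}(x,y)$, which compares covectors at different events.

Three things are missing from that result. The first is generality. Wick's definite recipe for $h$
requires almost every pair of events to be joined by a finite, nonzero number of geodesics, which
excludes de Sitter space and a flat universe with toroidal sections. His other recipe depends on an
unspecified embedding, and so leaves $T_{\mu\nu}$ undetermined. The second is locality. The terms
in $T_{\mu\nu}$ containing $\delta h/\delta g$ are said to vanish for the geodesic recipe, but we
will see that they do not. The third is a solution. None is given, so the suggestion that this
matter can evade the singularity theorems remained a conjecture.

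I address all three, using Wick's Lagrangian and a bitensor that obeys his axioms.
Theorem 1 gives compatibility and locality with no condition on the geometry. Theorem 2 shows that
locality requires a field besides the metric. Theorem 3, the main result, gives geodesically complete
solutions of the coupled equations at Wick's own coupling ratios. Within a family of collapsing
universes, any prescribed finite stretch of history is approximated by one of them. Theorem 4
makes precise another suggestion of \cite{wick}, that $T_{\mu\nu}$ controls the dispersion.

Later work on this version of NLQM (\cite{decarlo}, \cite{wickbarut}) does not develop the
gravitational equations, and I know of no earlier solution of them. The relativistic
nonlinear theories of Kibble \cite{kibble} and of Kaplan and Rajendran \cite{kr} insert local
expectation values into a quantum field theory; see also \cite{diosi} on their covariance.
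They do not contain the dispersion term studied here.

The ingredients are borrowed. For space-time (multi-time) wavefunctions, see \cite{lpt}.
Comparing distant vectors through a frame is Einstein's distant parallelism. It underlies the
nonlocal gravity of Hehl and Mashhoon (\cite{hm}, \cite{mashhoon}), where nonlocality likewise
yields equations for the frame components that the metric leaves free. Cervantes-Cota and Liebscher
\cite{ccl} noted that a bitensor in a nonlocal action brings a teleparallel connection with it.
The conservation proof is Noether's argument, as presented by Hawking and Ellis (\cite{he}, hereafter H\&E).

Throughout, $M$ is a four-manifold without boundary, the signature is $(-+++)$, and $\hbar$,
$8\pi G$ and the speed of light equal one. Wavefunctions are smooth, complex, symmetric functions on
$M^N$, with $N\geq 2$.

\section{The Bitensor of a Frame}

Wick requires $h$ to be a tensor in each argument, with $h^{\mu\nu}(x,x)=g^{\mu\nu}(x)$ and
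$h^{\mu\nu}(x,y)=h^{\nu\mu}(y,x)$. Fix a constant diagonal $D\times D$ matrix $\eta^{AB}$ with
entries $\pm1$. By a {\em frame} I mean $D$ smooth vector fields $e_A$ for which
\be
g^{\mu\nu}(x)=\eta^{AB}\,e_A^\mu(x)\,e_B^\nu(x) \label{metric}
\ee
is the inverse of a Lorentzian metric. Then
\be
h^{\mu\nu}(x,y)=\eta^{AB}\,e_A^\mu(x)\,e_B^\nu(y) \label{bitensor}
\ee
has all of Wick's properties, and is smooth at every pair of events. I write
$e^{A\mu}=\eta^{AB}e_B^\mu$ and lower Greek indices with $g$. For $D=4$ a frame is an orthonormal
tetrad. Wick's embedding bitensor is the case $e^A_\mu=\partial_\mu F^A$.

\statement{Lemma 1}{If $\eta$ has five negative and seven positive entries, every Lorentzian
metric on every four-manifold comes from a frame.}

\ni{\em Proof.} Split $TM$ orthogonally into a timelike bundle of rank $r=1$ and a spacelike bundle
of rank $r=3$, and give each the positive inner product $\pm g$. The $r\times(r+4)$ matrices of rank
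less than $r$ have codimension five. By transversality, each bundle therefore has $r+4$ sections
$s_k$ that span every fiber. The operator $S=\sum_k s_k\la s_k,\cdot\ra$ is positive definite, and
the fields $e_k=S^{-1/2}s_k$ satisfy $\sum_k e_k\la e_k,\cdot\ra=1$. Taken together, the two
families satisfy (\ref{metric}). \done

On an orientable, globally hyperbolic space-time a tetrad is enough \cite{geroch}. Frames are far from
unique, and I do not select one by a recipe. The frame is varied in the action principle, in
place of the metric.

\section{The Lagrangian}

Let $dv$ be the metric volume and $\la\cdot|\cdot\ra$ the inner product of $L^2(M^N)$, antilinear on the left. A superscript
$(1)$ means that the first argument is held fixed and the others are integrated out. A superscript $(2)$ means that
two are held fixed. The Lagrangian is $\half\int R\,dv+\cL_\psi$, with Wick's three terms:
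\begin{align}
-2\cL_\psi={}& a\iint h^{\mu\nu}(x,y)\,\la\partial_{x,\mu}\psi|\partial_{y,\nu}\psi\ra^{(2)}\,dv(x)\,dv(y)\nonumber\\
&+b\iint h^{\mu\nu}(x,y)\,\la\partial_\mu\psi|\psi\ra^{(1)}(x)\,\la\psi|\partial_\nu\psi\ra^{(1)}(y)\,dv(x)\,dv(y)\nonumber\\
&+c\int g^{\mu\nu}\,\la\partial_\mu\psi|\partial_\nu\psi\ra^{(1)}\,dv. \label{abc}
\end{align}
The prefactor is chosen so that $c>0$ gives the ordinary sign of the scalar-field energy. Write
\[
a=wN(N-1),\qquad b=-\beta N^2,\qquad c=(w+\kappa)N.
\]
Let $e_A^{j}$ denote $e_A$ acting on the $j$th argument, and put
\[
X_A=\sum_{j=1}^N e_A^{j},\qquad q_A=\la\psi|X_A\psi\ra .
\]
Thus $-iX_A$ is the total energy-momentum, resolved in the frame. With (\ref{bitensor}) and the symmetry
of $\psi$, the terms of (\ref{abc}) combine into
\be
-2\cL_\psi=\eta^{AB}\Big\{w\,\la X_A\psi|X_B\psi\ra-\beta\,q_A^*q_B
+\kappa\sum_j\la e^j_A\psi|e^j_B\psi\ra\Big\}. \label{lag}
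\ee
I take (\ref{lag}) as the definition. Wick's ratios $a/c=N-1$, $b/c=-N$, with $c>0$, correspond to
\be
\beta=w>0,\qquad \kappa=0. \label{values}
\ee
For these values and $\|\psi\|=1$, (\ref{lag}) is $w$ times the dispersion
$\eta^{AB}\la(X_A-q_A)\psi|(X_B-q_B)\psi\ra$. In \cite{wick} the terms reassemble in this way only in
flat space.

Consider the list of functions $\psi$, $X_A\psi$ and, if $\kappa\neq0$, $e_A^j\psi$. I say that $\psi$
has {\em finite action} if they all lie in $L^2(M^N)$. It is {\em admissible} if, in addition, each of them
is a $C^2$ function of any one argument with values in $L^2(M^{N-1})$. A {\em solution} is a frame
together with an admissible $\psi$ at which the Lagrangian is stationary, both under compactly
supported variations of the frame and under finite-action variations of $\psi$.

\section{The Equation for the Wavefunction}

Put $Y_A=wX_A\psi-\beta q_A\psi$. Varying $\psi$ in (\ref{lag}) gives the {\em wave equation}:
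for all $\delta\psi$ of finite action,
\be
\eta^{AB}\Big\{\la X_A\delta\psi|Y_B\ra-\beta\,q_A^*\la\delta\psi|X_B\psi\ra
+\kappa\sum_j\la e_A^j\delta\psi|e_B^j\psi\ra\Big\}=0. \label{wave}
\ee
With $X_A^\dagger=-X_A-\sum_j(\mathrm{div}\,e_A)(x_j)$, its differential form is
\[
\eta^{AB}\big(X_A^\dagger Y_B-\beta\,q_A^*X_B\psi\big)=\kappa\sum_j\Box_j\psi .
\]
The nonlinearity and the integrals over space-time enter only through the $D$ numbers $q_A$.

\section{The Energy-Momentum Tensor and Its Conservation}

Under a compactly supported variation of the frame,
\[
\delta g^{\mu\nu}=e^{A\nu}\delta e_A^\mu+e^{A\mu}\delta e_A^\nu,\qquad
\delta(dv)=-e^A_\mu\,\delta e_A^\mu\,dv .
\]
Vary the vector fields and the $N$ volume elements in (\ref{lag}), including those inside $q_A$.
By symmetry the $N$ arguments contribute equally, and we obtain
\be
\delta\cL_\psi=-\int\Theta^A_\mu\,\delta e_A^\mu\,dv, \label{vare}
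\ee
where
\begin{align}
\Theta^A_\mu&=N\Big\{\eta^{AB}\re\la Y_B|\partial_\mu\psi\ra^{(1)}
+\kappa\,e^{A\nu}\re\la\partial_\nu\psi|\partial_\mu\psi\ra^{(1)}-\half\,e^A_\mu\,K\Big\},\label{theta}\\
K&=\eta^{AB}\Big\{w\la X_A\psi|X_B\psi\ra^{(1)}-2\beta\,\re\big(q_A^*\la\psi|X_B\psi\ra^{(1)}\big)
+\kappa\sum_j\la e^j_A\psi|e^j_B\psi\ra^{(1)}\Big\}.\nonumber
\end{align}
Here $\partial_\mu$ acts on the fixed argument. Admissibility puts $\sum_j\delta e_A^j\psi$ in $L^2$,
which justifies the differentiation, and it makes $\Theta$ of class $C^1$. Define
\be
T_{\nu\mu}=e_{A\nu}\,\Theta^A_\mu. \label{emt}
\ee

Some variations change $h$ and leave $g$ alone. At each point the map $\delta e\mapsto\delta g$ is onto the
symmetric tensors, as the choice $\delta e_A^\mu=\half\delta g^{\mu\nu}e_{A\nu}$ shows. So
(\ref{vare}) vanishes on the kernel of this map exactly when its integrand is a linear function of $\delta g$,
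that is, when
\be
\Theta^A_\mu=T_{\mu\nu}\,e^{A\nu},\qquad T_{\mu\nu}=T_{\nu\mu}. \label{bteq}
\ee
I call this the {\em bitensor equation}. It has $4D-10$ components, one for each component of the frame
beyond the metric. For a tetrad it just says that (\ref{emt}) is symmetric.

\statement{Theorem 1}{For any $a,b,c$ and any space-time with a frame, the Lagrangian is invariant under
general coordinate transformations. For admissible $\psi$:

(i) The wave and bitensor equations imply $\nabla^\mu T_{\mu\nu}=0$.

(ii) If $\psi$ vanishes whenever one of its arguments lies in an open set $U$, then $T_{\mu\nu}=0$ on $U$.

(iii) The pair $(e,\psi)$ is a solution if and only if (\ref{wave}), (\ref{bteq}) and Einstein's
equation (\ref{einstein}) hold.}

\ni{\em Proof.} Invariance is manifest in (\ref{lag}). For (ii), every integrand in (\ref{theta}) vanishes
on $U\times M^{N-1}$. For (iii), the Hilbert term varies by $\int G_{\mu\nu}e^{A\nu}\delta e_A^\mu\,dv$.
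Stationarity in the frame therefore means $\Theta^A_\mu=G_{\mu\nu}e^{A\nu}$. Since
$e_{A\rho}e^{A\nu}=\delta^\nu_\rho$, this is equivalent to (\ref{einstein}) together with (\ref{bteq}).

For (i), take a compactly supported vector field $\xi$. Put $\Xi=\sum_j\xi^j$, $\delta e_A=[\xi,e_A]$ and
$\delta\psi=\Xi\psi$. Admissibility gives $X_A\Xi\psi=\Xi X_A\psi-[\Xi,X_A]\psi\in L^2$, and
likewise with $e^j_A$ in place of $X_A$ if $\kappa\neq0$. So $\delta\psi$ has finite action.

Now add the variations due to $\delta e$ and $\delta\psi$. Every function $f$ on our list changes by
$\Xi f$, and $dv$ changes by $(\mathrm{div}\,\xi)\,dv$. Each inner product $\la f|f'\ra$ in (\ref{lag})
therefore changes by $N$ terms of the type
\[
\int\mathrm{div}\big(\xi\,\la f|f'\ra^{(1)}\big)\,dv=0 .
\]
The variation due to $\delta\psi$ vanishes by (\ref{wave}), so the one due to $\delta e$ vanishes also.
Using (\ref{vare}), (\ref{bteq}) and $\delta g^{\mu\nu}=-\nabla^\mu\xi^\nu-\nabla^\nu\xi^\mu$, we get
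$\int T_{\mu\nu}\nabla^\mu\xi^\nu\,dv=0$. As $\xi$ is arbitrary, (i) follows. \done

\section{Flat Space and Locality}

With the standard tetrad on Minkowski space, $h^{\mu\nu}$ is the constant Minkowski metric, as in
\cite{wick}. Put $P_A=-iX_A$. For the values (\ref{values}) the wave equation becomes
$\eta^{AB}(P_A-2\la\psi|P_A\psi\ra)P_B\psi=0$. It confines the Fourier transform of $\psi$ to a set of
measure zero, so it has no normalized solution. The existence of normalized solutions with gravity
included is thus a real question.

Flat space also shows why the bitensor should be an independent field.

\statement{Theorem 2}{Suppose that a rule assigns bitensors to metrics, commutes with diffeomorphisms, and
gives the constant bitensor on Minkowski space. Let $(a,b)\neq(0,0)$. Then there are a bounded open set $U$,
a wavefunction with compact support in $U^N$, and a compactly supported deformation $g_s$ of the
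Minkowski metric, such that $g_s$ does not change on $U$ and yet $d\cL_\psi/ds\neq0$ at $s=0$ in (\ref{abc}).}

\ni{\em Proof.} Let $U=U_1\cup U_2$ consist of two balls with disjoint closures. Choose a compactly supported vector field
that equals an infinitesimal rotation $\Lambda x$ near $\overline U_1$ and vanishes near $\overline U_2$.
Let $g_s$ be the pullback of the Minkowski metric by its flow. For small $s$ the metric is unchanged near $\overline U$. By
covariance the bitensor is unchanged on $U_1\times U_1$ and on $U_2\times U_2$. On $U_1\times U_2$ its first
index is rotated by $e^{-s\Lambda}$.

Take real $f_1,f_2$ supported in $U_1,U_2$, with $\int f_1^2=\int f_2^2=\half$. Put
$\phi=f_1e^{ik_1\cdot x}+f_2e^{ik_2\cdot x}$ and $\psi=\sqrt n\,\prod_j\phi(x_j)$. The integrals of
$\phi^*\partial\phi$ over the two balls are $ik_1/2$ and $ik_2/2$. Hence the part of (\ref{abc}) that depends on $s$ is
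\[
\half\,(an+bn^2)\;k_1\cdot e^{-s\Lambda}k_2 .
\]
Its derivative is nonzero for suitable $k_1,k_2,n$. For the values (\ref{values}) we may take $n=1$. \done

So the energy-momentum tensor of any such rule is nonzero somewhere outside the support of the matter. This
includes the geodesic recipe. Section 7 of \cite{wick} discards the terms in $\delta h/\delta g$
because the pairs whose geodesic passes through a given event have measure zero. But the integrand is a delta
function concentrated on those pairs. Note also that the tensor left after discarding them has the form
$c\,\re\la\partial_\mu\psi|\partial_\nu\psi\ra^{(1)}+(\hbox{scalar})\,g_{\mu\nu}$. For $c>0$ it obeys the
Null Energy Condition, and so could not have evaded Penrose's theorem.

\section{Solutions of the Coupled Equations\label{solsect}}

From now on the couplings are (\ref{values}). Let $M=I\times T^3$, with $I$ an open interval, and
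\be
g=-dt^2+\ell(t)^2dx^2+N^2(dy^2+dz^2). \label{ansatz}
\ee
Here $x,y,z$ are coordinates on the torus, with periods $L$, $2\pi$, $2\pi$. Take the tetrad
\[
e_0=\partial_t,\qquad e_1=\ell^{-1}\partial_x,\qquad e_2=N^{-1}\partial_y,\qquad e_3=N^{-1}\partial_z .
\]
(By (\ref{theta}), a solution remains one when the frame is padded with zero vector fields. So
what follows applies to $D=12$ as well.) The only nonzero tetrad components of the Einstein tensor are
\be
G_{22}=G_{33}=p(t),\qquad p=-\ddot\ell/\ell. \label{G}
\ee

\statement{Theorem 3}{Let $N\geq3$ and $w>0$. Let $\ell_*$ be any smooth positive function on a compact
interval $J$, let $k\geq0$ be an integer, and let $\epsilon>0$. There is a solution with $\|\psi\|=1$ and
metric (\ref{ansatz}) on $\RR\times T^3$, such that
\[
\|\ell-\ell_*\|_{C^k(J)}<\epsilon
\]
and, as $|t|\to\infty$,
\be
\ell\sim C|t|^{-1/2},\qquad \dot\ell/\ell\sim-\frac1{2t},\qquad p\sim-\frac3{4t^2}. \label{asym}
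\ee
This space-time is globally hyperbolic and geodesically complete. It contains closed trapped surfaces,
and its curvature is bounded in every parallel-propagated frame.}

The proof reduces all the field equations to one integral equation, which is solved in the Appendix.
For a function of $N$ times write
\[
(\cM f)(t)=\int_{I^{N-1}}f(t,t_2,\dots,t_N)\,\prod_{j=2}^N\ell(t_j)\,dt_j .
\]
Let $\rho>0$ and $u(t_1;t_2,\dots,t_N)$ be smooth real functions that depend only on differences of the
times. Assume that $\rho$ is symmetric, and that $u$ is symmetric in its last $N-1$ arguments. Let $u_j$ denote
$u$ with $t_j$ in the first slot and the other times in the rest.

Let $m=(m_2,m_3)$ range over the four vectors $(\pm1,0)$, $(0,\pm1)$, and let $\bar m=(1,0)$. Define
\begin{align}
Q&=1+N^{-2}\sum_{i<j}\big[\cos3(y_i-y_j)+\cos3(z_i-z_j)\big]\;\geq\;1/N,\nonumber\\
S_m&=\frac{2N^2}{3(N-1)}\sum_{i\neq j}\frac{u_i}{\rho}\,\big[m_2\sin3(y_i-y_j)+m_3\sin3(z_i-z_j)\big],\nonumber\\
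\theta_m&=(m+\bar m)\cdot\sum_j(y_j,z_j)+S_m,\nonumber\\
\psi&=\sum_m\psi_m,\qquad\psi_m=Z\sqrt{\rho\,Q}\;e^{i\theta_m}. \label{psi}
\end{align}
This wavefunction is smooth and symmetric.

\statement{Lemma 2}{Suppose that (\ref{psi}) is admissible and that
\be
p=\cM\rho+\cM(u_1-u_2), \label{inteq}
\ee
with absolutely convergent integrals. Then the constants $L,Z>0$ can be chosen so that $(e,\psi)$ is a
solution and $\|\psi\|=1$.}

\ni{\em Proof.} First, there is no interference between different $\psi_m$ in any of the integrals we need.
Shifting $y_2$ or $z_2$ by $2\pi/3$ leaves $Q$ and $S_m$ unchanged, and so multiplies $\psi_m$ and its derivatives by a
phase. The four vectors $m$ are distinct modulo $3$. Hence each cross term acquires a nontrivial phase under one of the
shifts, and integrates to zero.

Put $V=4\pi^2N^2L$ and $n=\int_I\ell\,\cM\rho\,dt$. The spatial mean of $Q$ is one, so $\|\psi_m\|^2=Z^2V^Nn$.
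Choose $Z$ with $4Z^2V^Nn=1$.

The functions $\rho$, $Q$, $S_m$ depend only on coordinate differences, and not on the $x_j$. Therefore
\[
X_0\psi=X_1\psi=0,\qquad X_A\psi_m=i(m+\bar m)_A\,\psi_m\quad(A=2,3).
\]
Since $\sum_mm=0$, it follows that $q_0=q_1=0$ and $Y_0=Y_1=0$, while
\[
q_A=i\bar m_A,\qquad Y_A=iw\sum_mm_A\psi_m\quad(A=2,3).
\]
Only $X_2$ and $X_3$ survive in (\ref{wave}). They generate periodic flows that preserve volume, so we may integrate
by parts without boundary terms. The result is a sum of the products $\la\delta\psi|\psi_m\ra$, with coefficients
\[
w\big(|m+\bar m|^2-2\,\bar m\cdot(m+\bar m)\big)=w\big(|m|^2-|\bar m|^2\big)=0 .
\]
So the wave equation holds, through a cancellation between its linear and nonlinear terms. The same coefficients
multiply $\la\psi_m|\psi_m\ra^{(1)}$ in $K$, so $K=0$.

The tetrad components of (\ref{emt}) are now $T_{AB}=N\re\la Y_A|e^1_B\psi\ra^{(1)}$. They vanish for $A=0,1$.
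For $A=2,3$,
\[
T_{AB}=NwZ^2V^{N-1}\sum_mm_A\;\cM\big(\rho\,[\,Q\,e^1_B\theta_m\,]\big),
\]
where $[\,\cdot\,]$ is the mean over the spatial coordinates of arguments $2,\dots,N$. For $B=1$ this is
zero. For $B=0$ it is also zero, because $Q$ is even and $\partial_{t_1}S_m$ is odd under reversal of all
spatial differences. For $B=2,3$, use $[\,Q\cos3(y_1-y_j)\,]=1/(2N^2)$ and its analogue in $z$ to find
\[
N\,[\,Q\,e^1_B\theta_m\,]=(m+\bar m)_B+\frac{m_B}{(N-1)\,\rho}\sum_{j=2}^N(u_1-u_j).
\]
We have $\sum_mm_A=0$, $\sum_mm_Am_B=2\delta_{AB}$, and $\cM u_j=\cM u_2$ for $j\geq2$. Hence
\[
T_{AB}=\frac{w}{2Vn}\,\delta_{AB}\,\big\{\cM\rho+\cM(u_1-u_2)\big\}\qquad(A,B=2,3).
\]
Choose $L$ so that $2Vn=w$. Then all sixteen components of $T$ agree with those of $G$, which proves
both (\ref{einstein}) and (\ref{bteq}). \done

Here is an elementary example, valid for every $N\geq2$. Let $\ell$ solve Airy's equation
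$\ddot\ell+t\ell=0$ with $\ell(-1)=0$ and $\dot\ell(-1)=1$, and let $I=(-1,t_+)$ end at its next zero. Put
$\alpha=\int_I\ell\,dt$ and
\[
t_*=\alpha^{-1}\int_It\,\ell\,dt=\alpha^{-1}\big(1-\dot\ell(t_+)\big)>0 .
\]
Take $\rho=\alpha^{1-N}t_*$ and $u=\alpha^{1-N}(t_1-N^{-1}\sum_jt_j)$. Then $\cM\rho=t_*$ and
$\cM(u_1-u_2)=t-t_*$, so (\ref{inteq}) holds with $p=t$. The volume is finite and each coordinate derivative of
$\psi$ is bounded, so $\psi$ is admissible. This solution lasts only a finite time. To obtain one that lasts forever we need the
following, in which $\Delta=(1+\sum_{i<j}(t_i-t_j)^2)^{1/2}$.

\statement{Lemma 3}{Under the hypotheses of Theorem 3 there are $\ell,\rho,u$ solving (\ref{inteq}) on
$I=\RR$, with $\ell$ as described in that theorem. Moreover $\cM\rho=O(|t|^{-5/8})$, $\rho$ is bounded above
and below by positive multiples of $\Delta^{-N/2-1/8}$, and for every multi-index $\gamma$,
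\[
|\partial^\gamma\rho|\leq C_\gamma\,\rho,\qquad|\partial^\gamma u|\leq C_\gamma\,\Delta^{-N/2}.
\]}

\ni{\em Proof of Theorem 3.} We check that $\psi$ is admissible. Since $\ell\,\cM\rho=O(|t|^{-9/8})$, each
$\psi_m$ is in $L^2$. All derivatives of $u_i/\rho$ are $O(\Delta^{1/8})$. So the coordinate derivatives of
$\psi_m$ of order at most two have squared modulus
\[
O(\rho\,\Delta^{1/2})=O(\Delta^{-N/2+3/8}).
\]
Let $t_1$ range over a compact set. Then $\Delta$ is comparable to $1+\max_{j\geq2}|t_j|$, and by (\ref{asym}) the
region $\Delta\leq\lambda$ has measure $O(\lambda^{(N-1)/2})$ for $\prod_{j\geq2}\ell(t_j)\,dt_j$. The shell
$\lambda/2\leq\Delta\leq\lambda$ therefore contributes $O(\lambda^{-1/8})$, which is summable over
$\lambda=2,4,8,\dots$. By dominated convergence $\psi_m$ is $C^2$ with values in $L^2(M^{N-1})$. As $\psi$ and
$X_A\psi$ are linear combinations of the $\psi_m$, Lemma 2 applies.

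On a bounded interval of $t$, causal curves have bounded coordinate speed on a compact torus. So the slices
$t=\hbox{const}$ are Cauchy surfaces. Along any geodesic with affine parameter $s$, the quantities
$\ell^2dx/ds=P$, $dy/ds$ and $dz/ds$ are constant, and
\[
(dt/ds)^2=P^2/\ell^2+\hbox{const}\leq C(1+|t|).
\]
Hence position and velocity stay in a compact set for bounded $s$, and every geodesic is complete.

The Riemann tensor is, up to sign, $p$ times the tensor square of the parallel form $\ell\,dt\wedge dx$. Since
$p$ is bounded, so are its components in a parallel-propagated frame. Finally, the tori on which $t$ and $z$ are
constant have null normals $e_0\pm e_3$. Both expansions equal $\dot\ell/\ell$, which is negative for large $t$,
so these tori are trapped. \done

\section{Energy Inequalities and Cats\label{ineqsect}}

In the solutions above, $T(e_0+e_3,\,e_0+e_3)=p$. This is negative at late times in Theorem 3, and for
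$-1<t<0$ in the Airy example. So for every $N\geq2$ the Null Energy Condition can fail. The Weak, Dominant and
Strong conditions each imply it, and fail with it. There is no mass term, and $c$ has the ordinary sign.

The failure has the consequence Wick suggested. The space-times of Theorem 3 have a compact Cauchy surface that is
everywhere contracting. With the Strong condition, Hawking's theorem would make them timelike incomplete.
Unwrapping $z$ gives a covering space with a noncompact Cauchy surface and a closed trapped surface. With the Null
condition, Penrose's theorem would make that null incomplete. (Both theorems are in H\&E, section 8.2.) In each case
only the energy hypothesis fails, and there is no singularity.

An averaged energy condition does survive, under one more integrability assumption.

\statement{Theorem 4}{Let the frame be a tetrad and the couplings be (\ref{values}). Let $\psi$ be admissible and normalized, and
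satisfy (\ref{wave}). If every $e_A^j\psi$ is in $L^2(M^N)$, then
\be
\int_MT_{AB}\,dv=w\,\re\la(X_A-q_A)\psi\,|\,(X_B-q_B)\psi\ra. \label{sum}
\ee}

\ni{\em Proof.} Taking $\delta\psi=\psi$ in (\ref{wave}) gives $\int K\,dv=0$. By Fubini's theorem and symmetry,
\[
\int T_{AB}\,dv=N\re\la Y_A|e_B^1\psi\ra=\re\la Y_A|X_B\psi\ra .
\]
Now $Y_A=w(X_A-q_A)\psi$ is orthogonal to $\psi$, so $X_B$ may be replaced by $X_B-q_B$. \done

The right side of (\ref{sum}) is a positive semidefinite matrix. Thus $\int T_{AB}v^Av^B\,dv\geq0$ for every
constant vector $v$. The identity also limits cats. If the integrated stress is extensive, meaning
$\int T_{AA}\,dv\leq CN$, then the energy-momentum per particle has dispersion
\[
\|N^{-1}(X_A-q_A)\psi\|^2\leq\frac{C}{wN}.
\]

The Airy example satisfies the extra assumption. The solutions of Theorem 3 do not, and they show that it cannot be
dropped. For them the right side of (\ref{sum}) is $w/2$ when $A=B=2$, while the left side is
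$-V\int\ddot\ell\,dt=0$. Their total momentum is square-integrable, but the individual momenta are so only when one
of the times is confined to a bounded interval. For these solutions the Lagrangian must therefore be read in the
dispersion form (\ref{lag}). Every integral in (\ref{lag}), (\ref{wave}) and (\ref{theta}) converges absolutely.

\section{Discussion}

With a dynamical bitensor, NLQM meets Wick's definition of compatibility without his condition on geodesics. It also
meets two stronger tests: the stress vanishes where the matter does, and the coupled equations have normalized
solutions. Some of those solutions contract forever without becoming singular.

These results have limits. The solutions are cosmological, with toroidal trapped surfaces, and I have not constructed
an asymptotically flat Black Hole. They use the frame bitensor and the pure dispersion Lagrangian. Existence remains open for
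the geodesic bitensor, and in the presence of an additional kinetic term ($\kappa>0$). Lemma 1 supplies a frame for any metric,
but does not assert that the bitensor equation can be solved for any given $\psi$. I make no claim about an
initial-value problem or about signalling. Indeed, the freedom to approximate any history $\ell_*$ shows that the
dispersion term alone restricts the geometry only weakly, until something more is said about the state.

\section{Appendix: Solving the Integral Equation}

Here I prove Lemma 3. The idea is that a suitable $u$ produces any desired Fourier component in $\cM u_1$, at the price
of an unwanted component of lower frequency in $\cM u_2$. That one is cancelled in turn, and so on indefinitely.

Let $S^{-r}$ denote the smooth functions with $|\partial^\gamma f(\tau)|\leq C_\gamma(1+|\tau|)^{-r-|\gamma|}$ for all $\gamma$.
A function is {\em band-limited} if its Fourier transform has compact support. I use two standard facts
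(compare \cite{stein}, Chapter VI).

\begin{quote}
(F1) If $f\in S^{-r}(\RR)$ and $0<r<1$, its Fourier transform is a locally integrable function, smooth away from zero,
with $k$th derivative $O(|\omega|^{r-1-k})$.

(F2) Let $F$ have bounded support in $\RR^d$ and be smooth away from zero, with
$|\partial^\gamma F|\leq C_\gamma|\omega|^{r-d-|\gamma|}$ and $r>0$. Then its inverse Fourier transform is in $S^{-r}$.
\end{quote}

\ni Both follow by cutting the function into dyadic pieces. For every $n$, the piece at scale $\lambda$ contributes
$O(\lambda^{1-r+k}(1+\lambda|\omega|)^{-n})$ in (F1) and $O(\lambda^{r+|\gamma|}(1+\lambda|\tau|)^{-n})$ in (F2).
These bounds sum to the stated ones.

\medskip\ni{\bf The scale factor.} Fix an even $\chi\in C_c^\infty(\RR)$ with $\chi\geq0$ and $\chi=1$ near zero. Put
\[
\ell_0(t)=\exp\int_\RR(\cos\omega t-1)\,\frac{\chi(\omega)}{4|\omega|}\,d\omega .
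\]
Its logarithmic derivative is bounded and band-limited:
\[
\frac{\dot\ell_0}{\ell_0}=-\frac12\int_0^\infty\chi(\omega)\sin\omega t\,d\omega
=-\frac1{2t}\Big(1+\int_0^\infty\chi'(\omega)\cos\omega t\,d\omega\Big).
\]
The last integral is a Schwartz function. So $\ell_0-C|t|^{-1/2}$ and all its derivatives decrease rapidly at infinity,
for some $C>0$.

Real band-limited Schwartz functions are dense in the real Schwartz space. Choose one, $\varphi$, so that
$\|\ell_0e^\varphi-\ell_*\|_{C^k(J)}<\epsilon$. For real $s$ the function $\ell_0e^{s\varphi}$ differs from
$\ell_0$ by a Schwartz function. Write
\[
\ell_0(t)\,e^{s\varphi(t)}=\int e^{i\omega t}\,W_s(\omega)\,d\omega .
\]
The Fourier transform of $|t|^{-1/2}$ is a positive multiple of $|\omega|^{-1/2}$, and the remainder is integrable
with all moments finite. Hence
\be
W_s(\omega)=C'|\omega|^{-1/2}+(\hbox{a smooth function}),\qquad C'>0. \label{W}
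\ee

We will divide by $W_s$, so we must control its zeros. By the L\'evy--Khinchine formula \cite{sato}, $W_0$ is the density of an
infinitely divisible probability law with L\'evy density $\chi/(4|\omega|)$. This exceeds a positive constant on an interval
about zero. So the law has a compound Poisson convolution factor with jumps uniform on that interval, and its support is therefore all of
$\RR$. Thus $W_0\neq0$ on a countable dense set of nonzero frequencies.

At each of these frequencies $W_s(\omega)$ is an entire
function of $s$, and is nonzero at $s=0$. Avoiding countably many values, we can choose $s$ arbitrarily near $1$ so that $W=W_s$
vanishes at none of them. Put $\ell=\ell_0e^{s\varphi}$. Then $\ell$ approximates $\ell_*$ as required, (\ref{asym}) holds, and
\[
{\cal O}=\{\omega\neq0:\;W(\omega)\neq0\}
\]
is open and dense. With $H=\dot\ell/\ell$, the function $p=-\dot H-H^2$ is band-limited and lies in $S^{-2}$. By (\ref{W}) there
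is a $\delta>0$ such that $W\neq0$ on $0<|\omega|\leq\delta$ and, for every $j$,
\be
(\omega\partial_\omega)^jW^{\pm1}=O(|\omega|^{\mp1/2})\quad\hbox{there}. \label{Wb}
\ee

\medskip\ni{\bf The density $\rho$.} On the $(N-1)$-dimensional space of time differences, convolve
$\Delta^{-N/2-1/8}$ with a nonzero, nonnegative, permutation-symmetric, band-limited Schwartz function. The result $\rho$ is symmetric,
band-limited, comparable to $\Delta^{-N/2-1/8}$, and in $S^{-N/2-1/8}$. This gives the bounds on $\rho$ in Lemma 3.

I claim that $\cM\rho\in S^{-5/8}$. Split $\rho$ into dyadic pieces $\rho_\lambda$, supported where $\Delta\leq\lambda$,
with $j$th derivatives $O(\lambda^{-N/2-1/8-j})$. For $|t|\leq2\lambda$, differentiate $\rho_\lambda$ under the integral to get
\[
|\partial_t^j\cM\rho_\lambda|\leq C\lambda^{-N/2-1/8-j}\,\lambda^{(N-1)/2}=C\lambda^{-5/8-j}.
\]
For $|t|>2\lambda$, take the differences $t_i-t$ as integration variables and differentiate the factors $\ell$:
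\[
|\partial_t^j\cM\rho_\lambda|\leq C\lambda^{(N-1)/2-5/8}\,|t|^{-(N-1)/2-j}.
\]
Since $N\geq3$, the last exponent of $\lambda$ is positive. Summing both estimates over dyadic $\lambda$ proves the claim.

For fixed $t_2,\dots,t_N$, the spectrum of $\rho$ in $t_1$ lies in a fixed bounded interval. By Fubini's theorem, so does that of
$\cM\rho$. Therefore (F1) gives
\be
p-\cM\rho=\int r(\omega)\,e^{i\omega t}\,d\omega,\qquad(\omega\partial_\omega)^jr=O(|\omega|^{-3/8}), \label{r}
\ee
where $r$ has bounded support and is smooth away from zero.

Call a function $f(\omega)$ {\em attainable} if $\int fe^{i\omega t}d\omega=\cM(u_1-u_2)$ for some complex
$u\in S^{-N/2}$, a function of the time differences that is symmetric in its last $N-1$ arguments. For such $u$ the integrals
$\cM u_j$ converge absolutely, since the shell at scale $\lambda$ contributes $O(\lambda^{-1/2})$. Attainable functions form a
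vector space. It remains to show that $r$ is attainable. The left side of (\ref{r}) is real, so we can then replace $u$ by its real part.

\medskip\ni{\bf The basic step.} Let
\[
\Sigma=\Big\{(\zeta_2,\dots,\zeta_N):\;\sum_j\zeta_j=1,\;\;0<\zeta_j<2/3\Big\}.
\]
This is nonempty because $N\geq3$. Let $\EE$ be the average over $\Sigma$ with a smooth, symmetric, compactly supported
probability density $\sigma$. Given $f$, put
\be
u=\int f(\omega)\;\EE\Bigg[\prod_{j=2}^N\frac{e^{i\zeta_j\omega(t_1-t_j)}}{2\pi W(\zeta_j\omega)}\Bigg]\,d\omega. \label{u}
\ee
I use this formula in two cases:
\begin{quote}
(A) $f$ is supported in $|\omega|\leq\delta$ and smooth away from zero, with $(\omega\partial_\omega)^jf=O(|\omega|^{-1/2})$ for all $j$.

(B) $f\in C_c^\infty(\RR\setminus\{0\})$, and every $\zeta_j\omega$ lies in ${\cal O}$ when $\omega$ and $\zeta$ lie in the
supports of $f$ and $\sigma$.
\end{quote}
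In the variables $\omega_j=\zeta_j\omega$, for which $\omega=\sum_j\omega_j$, formula (\ref{u}) is the inverse Fourier integral on $\RR^{N-1}$ of
\[
F=f(\omega)\,|\omega|^{2-N}\,\sigma(\omega_2/\omega,\dots,\omega_N/\omega)\,\prod_{j=2}^N\frac1{2\pi W(\omega_j)} .
\]
In case (B), $F$ is smooth with compact support. In case (A), all the $|\omega_j|$ are comparable to $|\omega|$ on the support of $F$. By
(\ref{Wb}), $F$ then has order
\[
-\half+(2-N)+\half(N-1)=\half N-(N-1),
\]
and each derivative lowers the order by one. In both cases (F2) gives $u\in S^{-N/2}$.

Now use $\int\ell(t)e^{-i\omega t}dt=2\pi W(\omega)$. In $\cM u_1$ all the denominators cancel. In $\cM u_2$ one denominator
remains, and the integral over the first slot of $u$ supplies a factor $2\pi W(-\omega)$:
\be
\cM u_1=\int f(\omega)\,e^{i\omega t}d\omega,\qquad
\cM u_2=\int f(\omega)\,\EE\Big[\frac{W(-\omega)}{W(\zeta_2\omega)}\,e^{-i\zeta_2\omega t}\Big]d\omega. \label{marg}
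\ee
To justify the exchange of integrals, first replace $\ell$ in $\cM$ by $\ell\,e^{-\nu t^2}$ with $\nu>0$. These functions are bounded in $S^{-1/2}$.
So by (F1) their transforms are $O(|\omega|^{-1/2})$ uniformly in $\nu$, and they converge to that of $\ell$ away from zero as $\nu\to0$. The frequency
integrands are then dominated by $C|f|$, and the time integrals converge absolutely. Letting $\nu\to0$ gives (\ref{marg}).

Change variables in the second integral of (\ref{marg}). We find that $f-Bf$ is attainable, where
\be
(Bf)(\omega)=\EE\Big[\frac{W(\omega/\zeta_2)\,f(-\omega/\zeta_2)}{\zeta_2\,W(-\omega)}\Big]. \label{B}
\ee
The integrand is read as zero where its factor $f$ vanishes.

\medskip\ni{\bf Low frequencies.} Suppose that $f_0$ is supported in $|\omega|\leq\delta$, is smooth away from zero, and obeys the
bounds in (\ref{r}). Fix any $\sigma$, and put $\phi(\omega)=|\omega|\,W(-\omega)f_0(\omega)$. Then
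$(\omega\partial_\omega)^j\phi=O(|\omega|^{1/8})$. Let $\pi_n$ be a product of $n$ independent copies of $-\zeta_2$, with
$\pi_0=1$, and form the renewal series
\[
\Phi(\omega)=\sum_{n=0}^\infty\EE\,\phi(\omega/\pi_n).
\]
The numbers $|\omega/\pi_n|$ grow by a factor of at least $3/2$ at each step, and terms vanish once they exceed $\delta$. So the sum
is locally finite away from zero, and is supported in $|\omega|\leq\delta$. Summing backward from the last term that can be nonzero,
\[
|(\omega\partial_\omega)^j\Phi|\leq C_j\,\delta^{1/8}\sum_{n\geq0}(2/3)^{n/8}<\infty .
\]
Hence $f=\Phi/(|\omega|W(-\omega))$ falls under case (A). By construction $\Phi(\omega)-\EE\,\Phi(-\omega/\zeta_2)=\phi(\omega)$.
By (\ref{B}) this says that $f-Bf=f_0$. So $f_0$ is attainable.

\medskip\ni{\bf High frequencies.} Let $f\in C_c^\infty(\RR\setminus\{0\})$ be supported in $|\omega|\leq\Omega$. For each
$\omega_0\neq0$, the set of $\zeta\in\Sigma$ with all $\zeta_j\omega_0\in{\cal O}$ is open, dense and symmetric. Choose $\sigma$ with compact
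support in that set. It then satisfies the condition of case (B) for all $\omega$ near $\omega_0$.

By a partition of unity, $f$ is a
finite sum of functions $f_i$, each in case (B) for its own $\sigma$. Each $f_i$ differs by an attainable function from the corresponding $Bf_i$, which
lies in $C_c^\infty(\RR\setminus\{0\})$ and is supported in $|\omega|\leq2\Omega/3$. After finitely many repetitions the support lies
in $|\omega|\leq\delta$, and the low-frequency argument applies. So $f$ is attainable.

Finally, a smooth cutoff splits $r$ into a low-frequency part and a high-frequency part. Thus $r$ is attainable, and Lemma 3 is
proved. \done

\begin{thebibliography}{99}

\bibitem{wick1} W. D. Wick, ``On non-linear quantum mechanics and the measurement problem I. Blocking cats,''
arXiv:1710.03278 (2017).

\bibitem{wick} W. D. Wick, ``On non-linear quantum mechanics, space-time wavefunctions, and compatibility with general
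relativity,'' arXiv:2008.08663 (2020).

\bibitem{decarlo} L. De Carlo, ``On blocking dispersion of matter by energy conservation,'' arXiv:2403.13699 (2024).

\bibitem{wickbarut} W. D. Wick, ``Nonlinear nonlocal: comparing A. O. Barut's theory to mine with special emphasis on That Dot
on the Screen,'' arXiv:2505.13704 (2025).

\bibitem{kibble} T. W. B. Kibble, ``Relativistic models of nonlinear quantum mechanics,'' Commun. Math. Phys. 64, 73--82 (1978).

\bibitem{kr} D. E. Kaplan and S. Rajendran, ``A causal framework for non-linear quantum mechanics,'' arXiv:2106.10576 (2021).

\bibitem{diosi} L. Di\'osi, ``Comment on `Relativistic covariance and nonlinear quantum mechanics: Tomonaga-Schwinger
analysis','' arXiv:2602.06845 (2026).

\bibitem{lpt} M. Lienert, S. Petrat and R. Tumulka, ``Multi-time wave functions,'' arXiv:1702.05282 (2017).

\bibitem{hm} F. W. Hehl and B. Mashhoon, ``A formal framework for a nonlocal generalization of Einstein's theory of
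gravitation,'' arXiv:0902.0560 (2009).

\bibitem{mashhoon} B. Mashhoon, ``Nonlocal gravity: fundamental tetrads and constitutive relations,'' arXiv:2209.05817 (2022).

\bibitem{ccl} J. L. Cervantes-Cota and D.-E. Liebscher, ``On constructing purely affine theories with matter,''
arXiv:1607.04250 (2016).

\bibitem{he} S. W. Hawking and G. F. R. Ellis, {\em The Large Scale Structure of Space-Time}, Cambridge University Press (1973).

\bibitem{geroch} R. Geroch, ``Spinor structure of space-times in general relativity,'' I and II, J. Math. Phys. 9, 1739 (1968)
and 11, 343 (1970).

\bibitem{stein} E. M. Stein, {\em Harmonic Analysis}, Princeton University Press (1993).

\bibitem{sato} K. Sato, {\em L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press (1999).

\end{thebibliography}

\end{document}
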